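\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\BAR}{\operatorname{Bar}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rH}{\widetilde H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Left regular band algebras]{Relations and Koszul Duality for the Algebra of a Left Regular Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra of a finite left regular band, assumed only to be unital, is
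described by a family of order complexes and by maps from these complexes
to their joins. A quiver with explicit relations is obtained over every
commutative ring: arrows come from connected components and relations from
one-dimensional cycles. The Ext-algebra is computed with its product, and
the algebra is shown to be Koszul exactly when an explicit cochain algebra
is formal. Saliola's description of the face semigroup algebra of a
hyperplane arrangement, previously extended to CW left regular bands, is
shown to hold if and only if the complexes are homology spheres. This class
of bands is strictly larger and depends on the characteristic. Among
systems of sign vectors closed under composition and negation, it consists
precisely of the oriented matroids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{left regular band} is a finite semigroup $B$ satisfying $a^2=a$ and
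$aba=ab$. The faces of a real hyperplane arrangement form one, and the
representation theory of the semigroup algebra $kB$ governs a large family
of random walks \cite{BHR,Brown}. Every left regular band has a support map
onto a semilattice $\LL$, which for an arrangement is the intersection
lattice.

For a central arrangement and a field $k$, Saliola \cite{Saliola} proved
that $kB$ is the path algebra of the Hasse diagram of $\LL$ modulo one
relation for each interval of length two, namely the sum of the paths
across that interval. Call this quotient $R(\LL)$. He also proved that $kB$
is Koszul and that its $\Ext$-algebra is the incidence algebra of $\LL$.
Margolis, Saliola and Steinberg \cite{MSS2} extended these statements to
connected CW left regular bands, and Steinberg \cite{St1} recently proved
that for those bands the presentation is valid over $\ZZ$.

Less is known for a general left regular band. The quiver was found in
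\cite{SaliolaLRB}. The spaces $\Ext^n$ between simple modules were
identified in \cite{MSS1,MSS2} with the cohomology groups of the posets
\[
 P(X,Z)=\{b\in B \mid x<b,\ \supp(b)\le Z\}\qquad (X<Z\text{ in }\LL),
\]
where $x$ is any element of support $X$. Steinberg \cite{St1,St2} showed
that a presentation by a quiver and an admissible ideal exists over $\ZZ$,
even for bands and $\mathcal R$-trivial semigroups with unital algebras.
There the ideal arises as a kernel. To our knowledge, neither generators
for the ideal nor the Yoneda product have been determined for general left
regular bands.

This article determines both, and finds the exact range of Saliola's
theorem. The main tool is a coassociative system of order-preserving maps
$P(X,Z)\to P(X,Y)*P(Y,Z)$. The following results hold for every left
regular band whose algebra is unital, in particular for every left regular
band with identity.
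\begin{enumerate}
\item Over any commutative ring, the cobar construction on the chains of
the posets $P(X,Z)$ is a resolution of $kB$ (Theorem \ref{thm:cobar}). It
gives one explicit relation for each generator of $H_1(P(X,Z);k)$, and
these relations present $kB$ (Theorem \ref{thm:presentation}).
\item The Yoneda product is induced by the maps to the joins (Theorem
\ref{thm:ext}). Over a field, $kB$ is Koszul if and only if the resulting
cochain algebra is formal (Theorem \ref{thm:formal}). No condition on $\LL$
and the $\Ext$-algebra can replace formality (Example \ref{ex:pentagon}).
\item Over a field, Saliola's theorem holds for $B$ if and only if every
$P(X,Z)$ is a homology sphere over $k$ (Theorem \ref{thm:spheres}). The
presentation alone holds for a still larger class, described by orientable
pseudomanifolds (Theorem \ref{thm:pseudo}).
\end{enumerate}

Several ingredients come from earlier work. The idempotents are those of
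\cite{Saliola,SaliolaLRB}, and the resolution of a simple module by the
chains of $B$ is from \cite{MSS2}. Cobar constructions and twisted tensor
products are classical \cite[Chapter 2]{LV}, and the link between
Koszulity and formality is a general principle \cite{Keller}. For
arrangements, Aguiar and Mahajan \cite{AM} explained Saliola's duality by
means of operads. Our product formula is analogous to Baskakov's formula for
moment-angle complexes \cite{Baskakov}, and our presentation to the
presentations of their loop homology in \cite{Vyl}.

Sections \ref{sec:posets} and \ref{sec:lrb} fix terminology. Section
\ref{sec:cobar} constructs the resolution, from which Section
\ref{sec:quiver} derives the relations and Section \ref{sec:ext} the
$\Ext$-algebra. Section \ref{sec:spheres} proves the characterizations in
(3). Section \ref{sec:examples} shows that they go strictly beyond CW left
regular bands. Section \ref{sec:om} shows that for symmetric systems of
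sign vectors the shape of the quiver is equivalent to the elimination axiom
of oriented matroids.

\section{Posets and Simplicial Complexes}\label{sec:posets}

All posets and complexes are finite, and $k$ is a nonzero commutative ring.
A poset is identified with its order complex, and homology has coefficients
in $k$. The \emph{join} $P*P'$ of two posets is their disjoint union with
every element of $P$ placed below every element of $P'$. Its order complex
is the join of the order complexes.

A poset is \emph{graded} if all maximal chains in each interval $[X,Z]$ have
the same length $\ell(X,Z)$. It is \emph{strongly connected} if any two
maximal chains of an interval are linked by a sequence of maximal chains,
each obtained from the last by replacing one element. Such a poset is
graded. We call a poset \emph{Cohen--Macaulay over $k$} if it is graded and
each open interval $(X,Z)$ has reduced homology only in dimension
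$\ell(X,Z)-2$.

A \emph{pseudomanifold} is a pure complex of dimension $d\ge0$ in which
every $(d-1)$-face lies in exactly two facets, and any two facets are linked
by a sequence of facets in which neighbours share a $(d-1)$-face. For $d=0$
this means two points. The coefficients of a reduced $d$-cycle then agree up
to sign. If there is one with coefficients $\pm1$, then it is a basis of
$\rH_d$ and is called a \emph{fundamental cycle}, and the complex is
\emph{orientable over $k$}. A pure $d$-dimensional complex is a
\emph{homology sphere over $k$} if the link of every face $F$, including
$F=\varnothing$, has the reduced homology of $S^{d-|F|}$.

We use the standard fact that the facets of a pure complex are linked in the
above sense if all links of positive dimension are connected. It implies
that Cohen--Macaulay posets are strongly connected, and that a homology
sphere over a field or over $\ZZ$ is an orientable pseudomanifold.

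\section{Left Regular Bands}\label{sec:lrb}

This section recalls the facts about $B$ and $kB$ that are needed later.
Orders are as in \cite{Brown,Saliola}, and are opposite to those of
\cite{MSS2}.

\subsection{The Support Map}
There is a join-semilattice $\LL$ with top element $\hat1$ and a surjection
$\supp\colon B\to\LL$ such that
\[
 \supp(ab)=\supp(a)\vee\supp(b),\qquad ab=a\iff\supp(b)\le\supp(a).
\]
Order $B$ by $a\le b\iff ab=b$. Left multiplication preserves this order,
and $a<b$ implies $\supp(a)<\supp(b)$. If $\supp(a)=\supp(a')$, then
$b\mapsto a'b$ is a support-preserving isomorphism from $\{b\mid b\ge a\}$
to $\{b\mid b\ge a'\}$, with inverse $b\mapsto ab$. We call it a
\emph{translation}.

Fix one element of each support. The chosen elements of supports $W,X,Y,Z$
are written $w,x,y,z$. For $X<Z$ define $P(X,Z)$ as in the introduction. It
contains the \emph{base point} $xz$, and up to translation it does not
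depend on $x$. In a CW left regular band every $P(X,Z)$ is the boundary of a
cell, hence homeomorphic to a sphere \cite{MSS2}.

\subsection{The Semigroup Algebra}
Throughout, $A=kB$ is assumed to have an identity. This is equivalent to $B$
being \emph{connected} in the sense of \cite[Theorem 4.15]{MSS2}. Define
$e_X=x-\sum_{Y>X}xe_Y$ recursively.

\begin{Lemma}[\cite{Saliola,SaliolaLRB}]\label{lem:idem}
The $e_X$ are orthogonal idempotents with sum $1$. Each $e_X$ is $x$ plus a
linear combination of elements $b>x$. If $\supp(a)\le X$, then $e_Xa=e_X$;
otherwise $ae_X=0$. The elements $be_X$ with $\supp(b)=X$ form a basis of
$Ae_X$.
\end{Lemma}

The arguments of \cite[\S\S5--6]{Saliola} use only the identities of a left
regular band, with two exceptions that are easily avoided. The sum
$\sum_Ye_Y$ is a right identity, hence equals $1$, because
$b=bx=\sum_{Y\ge X}be_Y$ when $\supp(b)=X$. The elements $be_{\supp(b)}$
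form a basis of $A$ over any ring because they are unitriangular with
respect to $B$.

It follows that $e_XAe_X=ke_X$ and that $e_XAe_Z=0$ unless $X\le Z$. Let
$k_X$ be the module $k$ on which $a\in B$ acts as $1$ if $\supp(a)\le X$ and
as $0$ otherwise. The idempotent $e_Y$ acts on it as $\delta_{XY}$. Over a
field these are the simple modules.

\section{A Resolution of the Semigroup Algebra}\label{sec:cobar}

This section builds a differential graded path algebra whose homology is
$A$.

\subsection{The Join Coproduct}
For $X<Z$ let $C(X,Z)$ be the free $k$-module on the chains
$\sigma=(b_1<\dots<b_n)$ of $P(X,Z)$, including the empty chain. Put
$|\sigma|=n$ and $\partial\sigma=\sum_i(-1)^i(\sigma\setminus b_i)$, so that
$H_n(C(X,Z))=\rH_{n-1}(P(X,Z))$. A weakly increasing sequence with a
repeated entry is read as $0$. For $X<Y<Z$ define
\[
 \pi_Y\colon P(X,Z)\to P(X,Y)*P(Y,Z),\qquad
 \pi_Y(b)=\begin{cases} b\in P(X,Y),&\supp(b)\le Y,\\
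 yb\in P(Y,Z),&\text{otherwise}.\end{cases}
\]

\begin{Lemma}\label{lem:coproduct}
The map $\pi_Y$ preserves order. The induced chain maps
$\Delta_Y\colon C(X,Z)\to C(X,Y)\otimes C(Y,Z)$ satisfy
$(\Delta_Y\otimes1)\Delta_{Y'}=(1\otimes\Delta_{Y'})\Delta_Y$ for
$X<Y<Y'<Z$.
\end{Lemma}
\begin{proof}
The elements of support at most $Y$ form an order ideal, and left
multiplication by $y$ preserves order. Both composites are induced by the
map sending $b$ to $b$ if $\supp(b)\le Y$, to $yb$ if $\supp(b)\le Y'$ but
$\supp(b)\not\le Y$, and to $y'b=y'yb$ otherwise.
\end{proof}

Explicitly, if $b_i$ is the last entry of $\sigma$ with support at most $Y$,
then
\[
 \Delta_Y\sigma=\sigma'_Y\otimes\sigma''_Y
 =(b_1<\dots<b_i)\otimes(yb_{i+1}<\dots<yb_n).
\]
Let $N(X,Z)$ be the quotient of $C(X,Z)$ by the acyclic subcomplex spanned
by $\varnothing$ and $(xz)$. The two complexes are homotopy equivalent. Since
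$\Delta_Y\varnothing=\varnothing\otimes\varnothing$ and
$\Delta_Y(xz)=\varnothing\otimes(yxz)$, the maps $\Delta_Y$ descend to the
complexes $N(X,Z)$. Let $N(Z,Z)=k1_Z$, in degree $0$, and for
$\sigma\in N(X,Z)$ put $\Delta_X\sigma=1_X\otimes\sigma$ and
$\Delta_Z\sigma=\sigma\otimes1_Z$. Then $N=\bigoplus_{X\le Z}N(X,Z)$ is a
differential graded coalgebra over $S=k^{\LL}$.

\subsection{The Cobar Construction}
Let $\Omega$ be the path algebra of the following graded quiver. Its vertex
set is $\LL$, with trivial paths $\eps_X$. For $X<Z$ it has an arrow
$[\sigma]=[\sigma]_{XZ}\colon Z\to X$ of degree $|\sigma|-1$ for each basis
chain $\sigma$ of $N(X,Z)$. Paths are composed from right to left, so
$[\sigma]=\eps_X[\sigma]\eps_Z$, and the bracket is extended linearly. Let
$d$ be the derivation of degree $-1$ given by
\[
 d[\sigma]=-[\partial\sigma]+\sum_{X<Y<Z}(-1)^{|\sigma'_Y|}[\sigma'_Y][\sigma''_Y].
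\]
This is the cobar construction of $N$, and $d^2=0$ by Lemma
\ref{lem:coproduct}. For an edge $a<b$ of $P(X,Z)$,
\begin{equation}\label{eq:edge}
 d[a<b]=[b]_{XZ}-[a]_{XZ}-
 \sum_{\substack{\supp(a)\le Y<Z\\ \supp(b)\not\le Y}}[a]_{XY}[yb]_{YZ}.
\end{equation}

Define an algebra morphism $\varphi\colon\Omega\to A$ by
$\varphi(\eps_X)=e_X$ and $\varphi[b]_{XZ}=e_Xbe_Z$, sending the arrows of
positive degree to $0$. This is consistent with $[xz]=0$, because
$e_Xxze_Z=e_Xe_Z=0$.

\begin{Lemma}
$\varphi d=0$.
\end{Lemma}
\begin{proof}
It suffices to treat \eqref{eq:edge}. Since $ab=b$, Lemma \ref{lem:idem}
gives
\[
 e_Xbe_Z=\sum_{\supp(a)\le Y\le Z}(e_Xae_Y)(e_Ybe_Z).
\]
If $\supp(b)\le Y$, then $e_Ybe_Z=e_Ye_Z$. So these $Y$ contribute
$e_Xae_Z$ in total. For the other $Y$ we have
$e_Ybe_Z=e_Yybe_Z=\varphi[yb]_{YZ}$.
\end{proof}

\subsection{Projective Resolutions of the Simple Modules}
For $Z\in\LL$ let $K_\Omega(Z)=\bigoplus_{X\le Z}\Omega\eps_X\otimes N(X,Z)$,
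with differential
\[
 D(r\otimes\sigma)=dr\otimes\sigma+(-1)^{|r|}\Big(r\otimes\partial\sigma
 +\sum_{X<Y\le Z}r[\sigma'_Y]\otimes\sigma''_Y\Big).
\]
Lemma \ref{lem:coproduct} gives $D^2=0$. Let
$K_A(Z)=A\otimes_\Omega K_\Omega(Z)=\bigoplus_{X\le Z}Ae_X\otimes N(X,Z)$.

\begin{Proposition}\label{prop:resolution}
$K_A(Z)$ is a projective resolution of $k_Z$.
\end{Proposition}
\begin{proof}
Following \cite{MSS2}, let $M$ be the simplicial chain complex of the poset
$\{b\in B\mid\supp(b)\le Z\}$. An element $a\in B$ acts on $M$ by left
multiplication if $\supp(a)\le Z$, and as $0$ otherwise. The identity of $A$
acts as the identity, since every chain is fixed by its first entry. The
augmentation $M\to k_Z$ is $A$-linear. For $W\le Z$ the complex $wM$ is the
chain complex of a poset with least element $w$. So $wM\to k_Z$ is a
quasi-isomorphism, and so is its direct summand $e_WM\to e_Wk_Z$. For
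$W\not\le Z$ the idempotent $e_W$ acts as $0$. Hence $M$ resolves $k_Z$.

Put $C(Z,Z)=k\varnothing$ and consider the $A$-linear map
\[
 \bigoplus_{X\le Z}Ae_X\otimes C(X,Z)\to M,\qquad
 ae_X\otimes\sigma\mapsto ae_X\cdot(x<\sigma).
\]
If $\supp(b)=X$, then the image of $be_X\otimes\sigma$ is the chain
$(b<b\sigma)$ plus chains whose first entry has larger support. By
translation, every chain of $M$ is of the form $(b<b\sigma)$ in exactly one
way. So the map is an isomorphism.

Let $\sigma=(b_1<\dots<b_n)$ with $n\ge1$. In $M$ we have
$\sigma=b_1\sigma=\sum_Yb_1e_Y\cdot y\sigma$, and only the terms with
$\supp(b_1)\le Y\le Z$ survive. The boundary of $e_X\otimes\sigma$ is
therefore
\begin{equation}\label{eq:boundary}
 e_X\otimes\partial\sigma+\sum_{\supp(b_1)\le Y\le Z}
 e_Xb_1e_Y\otimes(yb_2<\dots<yb_n),
\end{equation}
where the terms with $n\ge2$ and $\supp(b_2)\le Y$ are omitted, because for
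them $yb_2=y$. In particular, the boundary of $e_X\otimes(xz)$ is
$-e_X\otimes\varnothing$. Thus the elements $e_X\otimes\varnothing$ and
$e_X\otimes(xz)$ with $X<Z$ generate an acyclic subcomplex. In the quotient,
\eqref{eq:boundary} is the formula for $D$, since $\varphi[\sigma'_Y]=0$
unless $|\sigma'_Y|=1$. So the quotient is $K_A(Z)$.
\end{proof}

\begin{Theorem}\label{thm:cobar}
The morphism $\varphi\colon\Omega\to kB$ is a quasi-isomorphism.
\end{Theorem}
\begin{proof}
Fix $W$. We show by induction on $Z$ that
$\eps_W\Omega\eps_Z\to e_WAe_Z$ is a quasi-isomorphism. Both sides vanish if
$W\not\le Z$, and both are $k$ if $W=Z$. Let $W<Z$.

The complex $e_WK_A(Z)$ is acyclic by Proposition \ref{prop:resolution}. In
$\eps_WK_\Omega(Z)$ the summand $X=Z$ is a subcomplex. The component of $D$
from the other summands into it is $r\otimes\sigma\mapsto\pm r[\sigma]\otimes1_Z$.
This is bijective, because a path from $Z$ to $W$ has a unique first arrow.
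So $\eps_WK_\Omega(Z)$ is acyclic too.

Filter both complexes by $X$, along a linear extension of $\LL$. On the
subquotient indexed by $X$, the map induced by $\varphi$ is
\[
 \eps_W\Omega\eps_X\otimes N(X,Z)\longrightarrow e_WAe_X\otimes N(X,Z).
\]
For $X<Z$ this is a quasi-isomorphism by induction, as $N(X,Z)$ is a bounded
complex of free modules. By the five lemma it is also one for $X=Z$.
\end{proof}

\section{The Quiver with Relations}\label{sec:quiver}

By Theorem \ref{thm:cobar}, $A$ is the quotient of $\Omega_0$ by the
elements \eqref{eq:edge}. This section removes the redundant generators and
relations.

For each $X<Z$ choose a representative of every connected component of
$P(X,Z)$, taking $xz$ for its own component. Let $r(b)$ represent the
component of $b$. Choose $\gamma_b\in C_2(X,Z)$ with
$\partial\gamma_b=(r(b))-(b)$, for instance the signed sum of the edges of a
path, and take $\gamma_b=0$ if $b=r(b)$.

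Let $\QQ$ be the quiver on $\LL$ with an arrow $\alpha_r\colon Z\to X$ for
each representative $r\ne xz$ in $P(X,Z)$, and put $\alpha_{xz}=0$. Define
elements $\langle b\rangle_{XZ}\in k\QQ$ and linear maps
$\theta\colon C_2(X,Z)\to k\QQ$ by recursion on the size of $[X,Z]$:
\[
 \theta(a<b)=\sum_{\substack{\supp(a)\le Y<Z\\ \supp(b)\not\le Y}}
 \langle a\rangle_{XY}\langle yb\rangle_{YZ},\qquad
 \langle b\rangle_{XZ}=\alpha_{r(b)}+\theta(\gamma_b).
\]
The values of $\theta$ are linear combinations of paths of length at least
two.

\begin{Theorem}\label{thm:presentation}
For each $X<Z$ choose cycles whose classes generate $H_1(P(X,Z);k)$, and let
$J$ be the ideal generated by their images under $\theta$. Then
$\eps_X\mapsto e_X$ and $\alpha_r\mapsto e_Xre_Z$ define an isomorphism
$k\QQ/J\cong kB$. If $k$ is a field and the classes form bases, then these
relations are a minimal generating set of $J$.
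\end{Theorem}
\begin{proof}
Put $I=d\Omega_1$. Define morphisms $\rho\colon\Omega_0\to k\QQ$ and
$\iota\colon k\QQ\to\Omega_0$, fixing the vertices, by
$\rho[b]=\langle b\rangle$ and $\iota(\alpha_r)=[r]$. Then $\rho\iota=1$. By
\eqref{eq:edge},
\[
 d[\gamma]=-[\partial\gamma]-\Theta(\gamma)\qquad(\gamma\in C_2(X,Z)),
\]
where $\Theta(\gamma)$ is a sum of products of arrows belonging to smaller
intervals and $\rho\Theta=\theta$. Taking $\gamma=\gamma_b$ shows that
$\rho d[\gamma_b]=0$ and, by induction on the interval, that
$\iota\rho[b]\equiv[b]$ modulo $I$. Hence $\ker\rho\subset I$ and
$A\cong k\QQ/\rho(I)$.

We have $J\subset\rho(I)$, since $\rho d[c]=-\theta(c)$ for a cycle $c$.
Conversely, we show by induction on the interval that $\rho d[\gamma]\in J$
for all $\gamma$. For each edge $a<b$, the chain $(a<b)+\gamma_a-\gamma_b$
is a cycle. So $C_2(X,Z)$ is spanned by the $\gamma_b$, the chosen cycles,
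and the boundaries $\partial\tau$ with $|\tau|=3$. Only the last need
attention. From $d^2[\tau]=0$ we get
$d[\partial\tau]=\sum_Y\pm d([\tau'_Y][\tau''_Y])$. The right side lies in
the ideal generated by the elements $d[\gamma]$ of smaller intervals, so its
image is in $J$.

Over a field, a minimal set of relations has $\dim\Ext^2_A(k_Z,k_X)$ members
from $Z$ to $X$ \cite{Bongartz}. This number is $\dim H_1(P(X,Z))$, by
\cite{MSS2} or Theorem \ref{thm:ext} below.
\end{proof}

\section{The Ext-algebra and the Koszul Property}\label{sec:ext}

\subsection{The Yoneda Product}
Let $E(X,Z)=\Ext^*_A(k_Z,k_X)$. The \emph{$\Ext$-algebra}
$E=\bigoplus E(X,Z)$ is multiplied by composition, so that
$E(X,Y)E(Y,Z)\subset E(X,Z)$. (The statement in \cite{Saliola} uses the
opposite algebra.) Let $\EE=\Hom_k(N,k)$ be the differential graded algebra
dual to $N$. Its differential is $f\mapsto f\partial$, and for $f$ on
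$N(X,Y)$ and $g$ on $N(Y,Z)$ its product is
$(fg)(\sigma)=f(\sigma'_Y)g(\sigma''_Y)$.

\begin{Theorem}\label{thm:ext}
$E\cong H^*(\EE)$ as graded algebras. Thus
$E^n(X,Z)\cong\rH^{n-1}(P(X,Z))$ for $X<Z$, and the Yoneda product is
\begin{align*}
 \rH^{p-1}(P(X,Y))\otimes\rH^{q-1}(P(Y,Z))
 &\longrightarrow\rH^{p+q-1}(P(X,Y)*P(Y,Z))\\
 &\xrightarrow{\ \pi_Y^*\ }\rH^{p+q-1}(P(X,Z)).
\end{align*}
\end{Theorem}
\begin{proof}
We have $\Hom_A(K_A(Z),k_X)=\Hom_k(N(X,Z),k)$. The differential is dual to
$\partial$, because $e_WAe_Y$ annihilates $k_X$ when $W<Y$. This recovers
the additive formula of \cite{MSS1,MSS2}.

Let $g$ be a cocycle on $N(Y,Z)$. Define $\hat g\colon K_A(Z)\to K_A(Y)$ on
the summand indexed by $W$ by
$\hat g(a\otimes\sigma)=g(\sigma''_Y)\,a\otimes\sigma'_Y$ if $W\le Y$, and
by $0$ otherwise. It commutes with the term $\partial$ of $D$ because
$\Delta_Y$ is a chain map and $g\partial=0$. It commutes with the remaining
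terms by coassociativity. So $\hat g$ is a chain map lifting $g$. For a
cocycle $f$ on $N(X,Y)$, the Yoneda product is represented by
$f\hat g=fg$.
\end{proof}

\subsection{The Koszul Property}
For the rest of this section $k$ is a field. A positively graded algebra
with semisimple degree zero part $S$ is \emph{Koszul} if $\Ext^n(S,S)$ lies
in internal degree $n$ for all $n$. We call $A$ Koszul if it has such a
grading. By \cite[\S2]{BGS}, a Koszul algebra is quadratic and is isomorphic
to the graded algebra of its radical filtration. Its opposite, its quadratic
dual and its $\Ext$-algebra are also Koszul.

The algebra $\EE$ is \emph{formal} if a zigzag of quasi-isomorphisms of
augmented differential graded algebras over $S$ connects it to $H^*(\EE)$.
Below, $\BAR$ is the reduced bar construction over $S$.

\begin{Theorem}\label{thm:formal}
$kB$ is Koszul if and only if $\EE$ is formal.
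\end{Theorem}
\begin{proof}
Suppose $\EE$ is formal. The functor $\BAR$ takes quasi-isomorphisms to
quasi-isomorphisms of coalgebras, and $\Omega$ is the dual of $\BAR(\EE)$.
By Theorem \ref{thm:cobar}, the dual of $\BAR(E)$ therefore has homology $A$,
concentrated in degree $0$. Regard $E$ as a graded algebra by cohomological
degree. Then this dual computes $\Ext_E(S,S)$, and its homological degree is
the internal degree minus the number of tensor factors. Hence $E$ is Koszul
and $A$ is its $\Ext$-algebra. So $A$ is Koszul.

Suppose $A$ is Koszul. Complete systems of primitive orthogonal idempotents
are conjugate, so we may assume that $A_0$ is spanned by the $e_X$. For
$\sigma\in N_n$, take the component of the iterated coproduct in
$N_1^{\otimes n}$ and apply $\varphi$ to each factor. Since $\varphi d=0$,
this is a morphism of differential graded coalgebras $N\to\BAR(A)$
\cite[\S2.2]{LV}. It induces a comparison map from $K_A(Z)$ to the bar
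resolution of $k_Z$. A comparison map of projective resolutions is a
homotopy equivalence, so applying $S\otimes_A-$ shows that $N\to\BAR(A)$ is
a quasi-isomorphism. As $A$ is Koszul, the cycles in
$\bigoplus_nA_1^{\otimes n}$ form a subcoalgebra of $\BAR(A)$ with zero
differential whose inclusion is a quasi-isomorphism. Dualizing these two
maps gives the zigzag.
\end{proof}

In the following case the criterion is simpler, and needs only the additive
formula.

\begin{Proposition}\label{prop:pure}
Suppose $\LL$ is graded and every arrow of $\QQ$ joins the two ends of a
cover relation. Then $A$ is Koszul if and only if each $P(X,Z)$ has reduced
homology only in dimension $\ell(X,Z)-1$.
\end{Proposition}
\begin{proof}
Every path from $Z$ to $X$ has length $\ell(X,Z)$. So $A$ is graded by path
length, and $E(X,Z)$ lies in internal degree $\ell(X,Z)$. This grading is
isomorphic to that of the radical filtration, so it is Koszul if any grading
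is. Now apply Theorem \ref{thm:ext}.
\end{proof}

\begin{Example}\label{ex:pentagon}
In general $\LL$ and $E$ do not decide whether $A$ is Koszul. Consider the
quiver
\[
 O\xleftarrow{\ \alpha\ }U\xleftarrow{\ \beta\ }T,\qquad
 O\xleftarrow{\ \gamma\ }V\xleftarrow{\ \delta\ }W\xleftarrow{\ \eta\ }T
\]
on five vertices. For $t\in\{0,1\}$ let $A^{(t)}$ be its path algebra modulo
$\alpha\beta-t\gamma\delta\eta$. A basis $B^{(t)}$ is formed by $1$ and
\begin{gather*}
 c_0=\eps_T,\quad c_1=c_0+\eta,\quad c_2=c_1+\delta\eta,\quad
 c_3=c_2+\gamma\delta\eta,\quad c_4=c_2+\beta,\\
 w_1=\eps_W+\eps_T,\quad w_2=w_1+\delta,\quad w_3=w_2+\gamma\delta,\\
 v=\eps_V+w_1,\quad v'=v+\gamma,\quad
 u=\eps_U+c_2,\quad u'=u-\alpha+t\gamma\delta\eta.
\end{gather*}
For $b\in B^{(t)}$ we have $\eps_Tb=\eps_T$, $\eps_Wb\in\{\eps_W,\eta,0\}$,
$\eps_Vb\in\{\eps_V,\delta,\delta\eta,0\}$ and
$\eps_Ub\in\{\eps_U,\beta,0\}$. It follows that
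\begin{gather*}
 c_ib=c_i,\qquad w_ib\in\{w_i,c_i,c_0\},\qquad ub\in\{u,c_4,c_2\},\\
 u'b\in\{u',c_4,c_{2+t}\},\qquad vb\in\{v,w_1,w_2,c_0,c_1,c_2\},
\end{gather*}
and $v'b$ is obtained from $vb$ by changing $v,w_2,c_2$ to $v',w_3,c_3$. So
$B^{(t)}$ is a monoid. Also $ab=a$ whenever every trivial path occurring in
$a$ occurs in $b$. Hence $B^{(t)}$ is a left regular band of order $13$,
with the pentagon as support lattice and with algebra $A^{(t)}$.

Both algebras have global dimension two, and in both $E^2$ is spanned by the
product of the classes dual to $\alpha$ and $\beta$. So their
$\Ext$-algebras are isomorphic. The quadratic monomial algebra $A^{(0)}$ is
Koszul. The algebra $A^{(1)}$ is not quadratic: a quadratic relation from
$T$ to $O$ would force the product of the spaces spanned by $\alpha$ and
$\beta$ to vanish.
\end{Example}

\section{Pseudomanifolds and Homology Spheres}\label{sec:spheres}

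For graded $\LL$, let $R(\LL)$ be the path algebra with one arrow
$\alpha_{XY}\colon Y\to X$ for each cover $X\lessdot Y$, modulo the
relations
\[
 \sum_{X<Y<Z}\alpha_{XY}\alpha_{YZ}\qquad(\ell(X,Z)=2).
\]
The \emph{incidence algebra} $I(\LL)$ has a basis $u_{XZ}$, for $X\le Z$,
whose nonzero products are $u_{XY}u_{YZ}=u_{XZ}$. This section decides when
these two algebras describe $A$ and $E$.

\subsection{Orientations}

\begin{Lemma}\label{lem:flags}
Suppose $P(X,Z)$ is connected whenever $Z$ does not cover $X$.
\begin{enumerate}
\item The support map takes covers to covers, and takes the facets of
$P(X,Z)$ onto the maximal chains of $(X,Z]$. In particular, $\LL$ is graded
if and only if every $P(X,Z)$ is pure, and then $P(X,Z)$ has dimension
$\ell(X,Z)-1$.
\item If $\LL$ is graded, then $\Delta_Y$ maps the facets of $P(X,Z)$
containing an element of support $Y$ bijectively to the tensor products of a
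facet of $P(X,Y)$ and a facet of $P(Y,Z)$. It maps the other facets to $0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $a\lessdot b$ have supports $X$ and $Z$. Then $xb$ is an isolated
vertex of $P(X,Z)$. If $X<Y<Z$, then $xy$ is another vertex, contrary to
connectedness. So $X\lessdot Z$. The maximal elements of $P(X,Z)$ have
support $Z$, since $b\le bz$. Finally, a chain $X<Y_1<Y_2<\cdots$ lifts to
$xy_1<xy_1y_2<\cdots$.

(2) If $\sigma$ is a facet and $\Delta_Y\sigma\ne0$, then by counting
entries both factors are facets. So $\sigma'_Y$ ends in an element $b$ of
support $Y$. The entries of $\sigma$ above $b$ correspond to $\sigma''_Y$ by
translation.
\end{proof}

\begin{Lemma}\label{lem:orient}
If every $P(X,Z)$ is a pseudomanifold orientable over $k$, then $\LL$ is
strongly connected, and there are fundamental cycles $o_{XZ}$ with
$\Delta_Yo_{XZ}=o_{XY}\otimes o_{YZ}$ for all $X<Y<Z$.
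\end{Lemma}
\begin{proof}
If $X<Y<Z$, then $P(X,Z)$ contains the edge $xy<xyz$, so it is a connected
pseudomanifold. Thus Lemma \ref{lem:flags} applies. Neighbouring facets map
to chains differing in at most one element, so $\LL$ is strongly connected.

Choose any fundamental cycles. By Lemma \ref{lem:flags}(2),
$\Delta_Yo_{XZ}$ is a cycle of top degree with coefficients $\pm1$, so it
equals $\lambda_{XYZ}\,o_{XY}\otimes o_{YZ}$ with $\lambda_{XYZ}=\pm1$.
Replace $o_{XY}$ by $\lambda_{XY\hat1}o_{XY}$ for all $X<Y<\hat1$. Then all
$\lambda_{XY\hat1}$ equal $1$. For $Z<\hat1$, coassociativity gives
$\lambda_{XYZ}\lambda_{XZ\hat1}=\lambda_{XY\hat1}\lambda_{YZ\hat1}$, so
$\lambda_{XYZ}=1$.
\end{proof}

\begin{Lemma}\label{lem:converse}
Let $k$ be a field and let $\LL$ be graded. Suppose that $E^1(X,Z)=0$ when
$\ell(X,Z)\ge2$, that each space $E^{\ell(X,Z)}(X,Z)$ has dimension one, and
that the product of the spaces indexed by $(X,Y)$ and $(Y,Z)$ is always
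nonzero. Then every $P(X,Z)$ is a pseudomanifold orientable over $k$.
\end{Lemma}
\begin{proof}
By Theorem \ref{thm:ext}, Lemma \ref{lem:flags} applies, the top cycles of
$P(X,Z)$ are the multiples of a single $o_{XZ}\neq0$, and $\Delta_Yo_{XZ}$
is a nonzero multiple of $o_{XY}\otimes o_{YZ}$. If $\ell(X,Z)=1$, then
$P(X,Z)$ has two points and both occur in $o_{XZ}$. By induction and Lemma
\ref{lem:flags}(2), every facet of every $P(X,Z)$ occurs in $o_{XZ}$.

If $\ell(X,Z)=2$, then $P(X,Z)$ is a connected graph whose only cycle
contains every edge, so it is a circle. By translation, every interval of
length two in $B$ has exactly two middle elements. Also, the last entry of a
facet can be replaced in exactly one way, by the case $\ell=1$. Hence each
face of codimension one of any $P(X,Z)$ lies in exactly two facets. The
restriction of $o_{XZ}$ to a class of linked facets is then a nonzero cycle,
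so there is only one class.
\end{proof}

\subsection{The Presentation}

\begin{Theorem}\label{thm:pseudo}
For a field $k$ the following are equivalent.
\begin{enumerate}
\item $\LL$ is strongly connected and $kB\cong R(\LL)$.
\item Every $P(X,Z)$ is a pseudomanifold orientable over $k$, and those of
dimension at least two have $H_1(P(X,Z);k)=0$.
\end{enumerate}
The implication $(2)\Rightarrow(1)$ holds over every commutative ring.
\end{Theorem}
\begin{proof}
Assume (2), and take the cycles of Lemma \ref{lem:orient}. The quiver $\QQ$
of Section \ref{sec:quiver} has one arrow for each cover $X\lessdot Y$ and
no others. After a change of sign this arrow is $\alpha_{XY}=\rho[o_{XY}]$.
By Theorem \ref{thm:presentation} the only relations needed are
$\theta(o_{XZ})$ for $\ell(X,Z)=2$. Since
$\Delta_Yo_{XZ}=o_{XY}\otimes o_{YZ}$, these are
$\sum_Y\alpha_{XY}\alpha_{YZ}$.

Assume (1). The isomorphism matches the simple modules by a permutation of
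$\LL$. Each arrow of $\QQ$ goes downward, so this permutation takes each
cover to an increasing pair. An order-preserving permutation of a finite
poset is an automorphism, so we may assume it is the identity. The arrows
and relations of $R(\LL)$ show that $E^1(X,Z)=0$ unless $\ell(X,Z)=1$, and
that $E^2(X,Z)=0$ unless $\ell(X,Z)=2$. The top term of the bar complex of
$R(\LL)$ shows that $E^{\ell(X,Z)}(X,Z)$ is the corresponding component of
the quadratic dual. This is the span of the maximal chains of $[X,Z]$ modulo
the differences of chains that differ in one element, with concatenation as
product. By strong connectedness it has dimension one, and the products are
nonzero. Lemma \ref{lem:converse} and Theorem \ref{thm:ext} give (2).
\end{proof}

\subsection{The Koszul Dual}
We use the theorem of Polo \cite{Polo} and Woodcock \cite{Woodcock}: for a
graded poset $\LL$ and a field $k$, the algebra $I(\LL)$ is Koszul if and
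only if $\LL$ is Cohen--Macaulay over $k$. Its quadratic dual is then the
opposite of $R(\LL)$.

\begin{Theorem}\label{thm:spheres}
For a field $k$ the following are equivalent.
\begin{enumerate}
\item Every $P(X,Z)$ is a homology sphere over $k$.
\item The $\Ext$-algebra of $kB$ is isomorphic to $I(\LL)$ as a $k$-algebra.
\item $\LL$ is Cohen--Macaulay over $k$ and $kB\cong R(\LL)$.
\end{enumerate}
When these hold, $kB$ is Koszul.
\end{Theorem}
\begin{proof}
$(1)\Rightarrow(2)$. The classes dual to the cycles of Lemma
\ref{lem:orient} form, with the identity maps of the $k_X$, a basis of $E$.
By Theorem \ref{thm:ext} they multiply like the $u_{XZ}$.

$(2)\Rightarrow(3)$. After a conjugation, the isomorphism sends $u_{XX}$ to
the identity map of $k_{f(X)}$ for a permutation $f$ of $\LL$. Since
$E(X,Z)=0$ unless $X\le Z$, the permutation preserves order and is an
automorphism. So each $E(X,Z)$ with $X\le Z$ has dimension one, and
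$E(X,Y)E(Y,Z)\ne0$ for $X\le Y\le Z$. For a cover, $P(X,Z)$ is discrete, so
$E(X,Z)$ lies in degree $1$. Multiplying along a maximal chain of length $n$
in any $[X,Z]$ shows that $E(X,Z)$ lies in degree $n$. Hence $\LL$ is graded
and $E(X,Z)$ lies in degree $\ell(X,Z)$. Lemma \ref{lem:converse} and
Theorem \ref{thm:pseudo} give $A\cong R(\LL)$, and $A$ is Koszul by
Proposition \ref{prop:pure}. So $E\cong I(\LL)$ is Koszul and $\LL$ is
Cohen--Macaulay.

$(3)\Rightarrow(1)$. By Theorem \ref{thm:pseudo}, every $P(X,Z)$ is an
orientable pseudomanifold. The algebra $R(\LL)$ is Koszul, so by Proposition
\ref{prop:pure} each $P(X,Z)$ has reduced homology only in its top
dimension. It remains to control the links.

We claim that every open interval $(a,b)$ of $B$ has reduced homology only
in its top dimension. By translation we may take $a=x$. Put $Z=\supp(b)$,
$P=P(X,Z)$ and $n=\ell(X,Z)$, and assume $n\ge2$. Let $P'$ be obtained from
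$P$ by deleting the elements of support $Z$. We first compute the homology
of $P'$, by a form of Quillen's fibre argument \cite[\S9]{Quillen}. With
$C(X,X)=k\varnothing$, form the double complex
\[
 M_{p,q}=\bigoplus_{X\le Y_0<\dots<Y_p<Z}C_q(X,Y_0),
\]
whose horizontal differential is the alternating sum of the omissions of one
$Y_i$. Let $\sigma$ be a chain of $P'$ whose last entry has support $W$,
with $W=X$ for the empty chain. The part of the horizontal complex belonging
to $\sigma$ is the chain complex of the cone $[W,Z)$. Hence the total
homology in degree $j$ is $\rH_{j-1}(P')$.

Now filter by $Y_0$ instead. The subquotients are the tensor products of
$C(X,Y_0)$ with the augmented chain complex of $(Y_0,Z)$, graded by the
number of entries. Since $\LL$ is Cohen--Macaulay, their homology lies in
degree $\ell(X,Y_0)+\ell(Y_0,Z)-1=n-1$. So $P'$ has reduced homology only in
dimension $n-2$. The exact sequence of the pair gives $H_i(P,P')=0$ for
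$i<n-1$. The claim follows, because
\[
 H_i(P,P')=\bigoplus_{b\in P,\ \supp(b)=Z}\rH_{i-1}((x,b)).
\]

The link of a nonempty face $b_1<\dots<b_m$ in any $P(X,Z)$ is the join of
the intervals $(x,b_1),\dots,(b_{m-1},b_m)$ and a translate of
$P(\supp(b_m),Z)$, the last being absent if $\supp(b_m)=Z$. So every link
has reduced homology only in its top dimension. In particular, links of
positive dimension are connected, so every nonempty link is a
pseudomanifold. The fundamental cycle of $P(X,Z)$ restricts to a fundamental
cycle of each. Thus $P(X,Z)$ is a homology sphere.
\end{proof}

A triangulated sphere is a homology sphere over every ring. So Theorems
\ref{thm:pseudo} and \ref{thm:spheres} contain the presentations and Koszul
duality theorems of \cite{Saliola,MSS2}, and the integral presentation of
\cite{St1} for CW left regular bands.

\section{Bands from Simplicial Complexes}\label{sec:examples}

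Sign vectors in $\{0,+,-\}^V$ form a left regular band under
\emph{composition}: $(ab)_v=a_v$ if $a_v\ne0$, and $(ab)_v=b_v$ otherwise.
Write $b^0,b^+,b^-$ for the sets on which $b$ takes each value. For a pure
simplicial complex $K$ of positive dimension on $V$, let
\[
 B(K)=\{0\}\cup\{b\mid b^+\ne\varnothing,\ b^+\cup b^0\in K\}.
\]
This is a submonoid, since $(ab)^+\supset a^+$ and
$(ab)^+\cup(ab)^0\subset a^+\cup a^0$. Its supports are $\hat0=\supp(0)$ and
one element $Z_F$ for each non-maximal face $F$ of $K$, the support of the
vectors with $b^0=F$.

\begin{Proposition}\label{prop:BK}
In $B(K)$, the poset $P(\hat0,Z_F)$ is a subdivision of $\lk_K(F)$. Every
$P(X,Z)$ with $X\ne\hat0$ is a sphere.
\end{Proposition}
\begin{proof}
The map $b\mapsto[\,b^+,\,(b^+\cup b^0)\setminus F\,]$ identifies
$P(\hat0,Z_F)$ with the set of closed intervals in the poset of nonempty
faces of $\lk_K(F)$, under reverse inclusion. These intervals are the cells
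of the standard cubical subdivision of $\lk_K(F)$; see \cite{Walker}. If
$F\subsetneq F'$, then $P(Z_{F'},Z_F)$ consists of all nonzero sign vectors
on $F'\setminus F$. This is the boundary of a cross-polytope.
\end{proof}

\begin{Corollary}
The band $B(K)$ satisfies the conditions of Theorem \ref{thm:spheres} if and
only if $K$ is a homology sphere over $k$. In particular:
\begin{enumerate}
\item If $K$ triangulates the Poincar\'e homology sphere, then the
conditions hold over every field and $\ZZ B(K)\cong R(\LL)$, but $B(K)$ is
not a CW left regular band.
\item If $K$ triangulates the lens space $L(p,1)$ with $p$ prime, then the
conditions hold exactly when $k$ has characteristic different from $p$.
\item If $K$ triangulates $S^2\times S^2$, then $\ZZ B(K)\cong R(\LL)$, but
$kB(K)$ is not Koszul over any field.
\end{enumerate}
\end{Corollary}
\begin{proof}
The topological conditions in Theorems \ref{thm:pseudo} and
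\ref{thm:spheres} are invariant under subdivision. In a triangulated
manifold the links of nonempty faces are homology spheres over $\ZZ$. For
(1), note that $P(\hat0,\hat1)$ is not homeomorphic to a sphere. For (3),
apply Theorem \ref{thm:pseudo} and Proposition \ref{prop:pure}, using
$H_1(K)=0$ and $H_2(K)\neq0$.
\end{proof}

\section{Connections with Oriented Matroids}\label{sec:om}

The bands $B(K)$ are not closed under negation. With that symmetry, the
quiver alone forces a system of sign vectors to be an oriented matroid.

We use the modular elimination theorem \cite[Theorem 3.6.1]{OM} in the
following form. Suppose each cocircuit of a matroid is the support of a
chosen pair $\pm u$ of sign vectors. Suppose that whenever $u,v$ are chosen
vectors whose zero sets meet in a flat of corank two, and $e\in u^+\cap v^-$,
some chosen $w$ has $w_e=0$, $w^+\subset u^+\cup v^+$ and
$w^-\subset u^-\cup v^-$. Then the chosen vectors are the cocircuits of an
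oriented matroid, whose covectors are their compositions.

\begin{Theorem}
Let $B\subset\{0,+,-\}^V$ contain $0$ and be closed under composition and
negation, and let $k$ be a field. The following are equivalent.
\begin{enumerate}
\item $B$ is the set of covectors of an oriented matroid.
\item The $\Ext$-algebra of $kB$ is isomorphic to $I(\LL)$.
\item The quiver of $kB$ is the Hasse diagram of $\LL$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Covectors form a CW left regular band \cite{MSS2}, so Theorem
\ref{thm:spheres} gives $(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3). It
says that $P(X,Z)$ has two elements if $X\lessdot Z$ and is connected
otherwise. Identify $\LL$ with the family of sets $b^+\cup b^-$, which is
closed under union.

\emph{The matroid.} Let $e\in Z\in\LL$, and let $X$ be the largest member of
$\LL$ contained in $Z\setminus\{e\}$. The coordinate $e$ is nonzero on
$P(X,Z)$, so it is constant on components. It takes opposite values at $xz$
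and $x(-z)$. Hence $X\lessdot Z$. So each $e\in Z$ is missing from exactly
one lower cover of $Z$. This says that the complements of the members of
$\LL$ are the flats of a matroid. Its cocircuits are the atoms of $\LL$, and
each is the support of exactly two elements $\pm u$ of $B$.

\emph{Modular elimination.} Let $u,v$ have atoms as supports, with union $Z$
of rank two, and let $e\in u^+\cap v^-$. Let $m$ be the number of atoms below
$Z$. View $P(\varnothing,Z)$ as a connected graph whose vertices are the
elements of support $Z$ and whose edges are the $2m$ other elements. The
edge $w$ joins $wz$ to $w(-z)$. Each coordinate $f\in Z$ vanishes on exactly
one pair of opposite edges, and changes sign across these edges only.

A shortest path from $z$ to $-z$ changes every sign and repeats no edge. So
it uses exactly one edge from each pair, say $w_1,\dots,w_m$ in order. Then
$w_1,\dots,w_m,-w_1,\dots,-w_m$ is a closed walk through all the edges.
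Around it, each $f\in Z$ is positive on $m-1$ consecutive edges, then zero,
then negative on $m-1$ edges, then zero. The edges $u$ and $v$ are at
distance less than $m$, and the shorter arc between them contains an edge
$w$ with $w_e=0$. The interior of this arc has at most $m-2$ edges. So if
$w_f\ne0$, then $u_f=w_f$ or $v_f=w_f$. Thus modular elimination holds, and
we obtain an oriented matroid whose set $B'$ of covectors is contained in
$B$.

\emph{Equality.} Let $0\ne b\in B$ have support $Z$, and choose
$a\lessdot b$ in $B$. By induction on the support, $a\in B'$. Since $Z$ is a
union of atoms, it is the support of some $c\in B'$. By Lemma
\ref{lem:flags}(1), $\supp(a)\lessdot Z$. So $ac$ and $a(-c)$ are the only
elements of support $Z$ above $a$, and $b\in B'$.
\end{proof}

\section{Future Directions}

Theorem \ref{thm:spheres} characterizes the bands that satisfy Saliola's
theorem, but not their support semilattices. We do not know which
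Cohen--Macaulay lattices occur. In particular, we do not know whether the
dual of the lattice of flats of a non-orientable matroid can occur for a
band that is not a symmetric system of sign vectors.

When $\LL$ is not strongly connected, the relations of $kB$ are still given
by Theorem \ref{thm:presentation}, but we have not found a topological
description of the bands with $kB\cong R(\LL)$. It would also be of interest
to find analogues of the maps $\pi_Y$ for the larger classes of semigroups
treated in \cite{St1,St2}.

\end{document}
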